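\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\DL}{\mathbb D}
\newcommand{\V}{\mathcal V}
\newcommand{\Imb}{\mathcal I}
\newcommand{\dist}{\mathsf d}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\sech}{\operatorname{sech}}

\title{Spin-glass order on Migdal--Kadanoff lattices\\ from the sharp Young inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

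\begin{document}
\maketitle

\begin{abstract}
We consider the Ising spin glass on the diamond hierarchical lattice with $n$ branches, with
i.i.d.\ couplings whose density is bounded by $\phi$. For $n\ge4$ and low temperature $T$, Pei
recently proved order of the poles, Edwards--Anderson order, overlap order, and the existence of a
single giant blue cluster, with errors $O(T)$ uniformly in the size of the lattice. We give a short
self-contained proof of this theorem, valid for all $n\ge4$ and $T\le1/(500\phi)$. The induction over
scales follows one number, the supremum of the density of the effective coupling. H\"older's
inequality bounds an $L^p$ norm of the density of one branch, and the sharp Young inequality turns
this into a smaller supremum for the sum of the branches. The bulk statements then follow from a
triangle inequality for two-point functions. Applied to the $L^4$ norm, the same estimates extend
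the theorem to $n=3$, where order was known only for Gaussian couplings and by a computer-assisted
proof.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Order on diamond lattices}

No proof is known that the Edwards--Anderson model \cite{EA} on $\Z^3$ orders at a positive
temperature. The question is more tractable on the diamond lattices, where Migdal--Kadanoff
renormalization involves no approximation \cite{BO}. These graphs are built from one edge by
repeatedly replacing each edge with $n$ parallel paths of length two. The choice $n=4$ corresponds
to $\Z^3$. After $k$ replacements, summing out all spins but the two original ones leaves an
effective coupling $\xi_k$ between them, and
\begin{equation}\label{eq:rec}
\xi_0=\beta J_e,\qquad \xi_{k+1}\overset d=\sum_{i=1}^n a_i\star b_i,\qquad
a\star b:=\artanh(\tanh a\tanh b),
\end{equation}
where $a_1,b_1,\dots,a_n,b_n$ are independent copies of $\xi_k$. The spin-glass phase is the regime in
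which $|\xi_k|$ diverges.

The study of this flow for the three-dimensional spin glass goes back to Southern and Young
\cite{SY}. Collet and Eckmann \cite{CE} proved low-temperature order for symmetric laws with finite
variance and bounded density, when $n$ is extremely large. Pei \cite[Thm.~A]{Pei} reached every
$n\ge4$ and every law with a bounded density, and also described the ordered phase in terms of
clusters. This is the theorem that we reprove. A second result \cite[Thm.~B]{Pei} treats standard
Gaussian couplings by computer, for $n\ge3$, and for several values of $n$ it comes close to the
numerically estimated critical temperature.

\subsection{The obstruction}

Following \cite{CE}, one would like to show that the density of $\xi_k$ tends to zero uniformly. Two
obstacles are identified in \cite[Remarks~5.6 and~5.7]{Pei}. First, the density of a branch $a\star b$ can
diverge logarithmically at $0$ even if $a$ and $b$ have bounded densities. Pei therefore uses two
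cut-offs to sort the branches into good and bad ones, applies Rogozin's inequality \cite{Rog}
conditionally to the good ones, and propagates a density bound on an event together with the
probability that the event fails. Second, for $n=3$ one step of the zero-temperature map can
multiply the supremum of the density by $11/10$. An analytic proof for $n=3$ is the first open
problem of \cite[\S8]{Pei}.

Both obstacles come from the supremum norm. The logarithmic singularity has finite $L^p$ norm for
every finite $p$, and for $n=3$ the $L^4$ norm does contract.

\subsection{Results}

Theorem~\ref{thm:1} gives all six conclusions of \cite[Thm.~A]{Pei} under the same hypothesis and with
errors of the same order $1/\beta$. Its threshold $\beta\ge500\phi$ and its error bounds for the order
parameters do not depend on $n\ge4$. Theorem~\ref{thm:2} gives the same conclusions for $n=3$, which to
our knowledge is new. The proofs use no result of \cite{Pei} and no computer. We do not recover the
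near-critical temperature range of \cite[Thm.~B]{Pei}.

\subsection{The mechanism}

As in \cite{CE,Pei}, there are two steps.

\emph{Coupling growth} (Sections~\ref{sec:four} and~\ref{sec:three}). At zero temperature $a\star b$ is,
up to sign, the one of $a,b$ with the smaller modulus. If $a$ and $b$ have density $f\le r$, this
smaller variable has density $2f(x)\Pp(|b|>|x|)$. The last factor, evaluated at $x=a$, is uniform on
$[0,1]$. Hence the density $g$ of a branch satisfies $\int g^{1+s}\le(2r)^s/(1+s/2)$. Positive
temperature adds an integrable Jacobian, which costs a factor $1+O(r)$. With $s=1/(n-1)$, the sharp
Young inequality bounds the density of the sum of $n$ branches by $(\gamma_n+O(r))\,r$, and
$\gamma_4=(48/49)^{3/2}<1$.

Conditioning on the larger half and using the uniform law of a rank are ideas of
\cite[Prop.~5.5]{Pei}. The sharp Young inequality is due to Beckner \cite{Bec} and to Brascamp and Lieb
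\cite{BL}, and it is a familiar tool for $L^p$ norms of densities of sums; see for instance \cite{BC}.
We need only the case of equal exponents, for which we include Barthe's short proof \cite{Bar}.

\emph{Transfer to the bulk} (Section~\ref{sec:transfer}). In the full lattice, the correlation between
the two poles of a sub-diamond $D$ is $\tanh(\xi_D+\eta)$, where $\eta$ is determined by the couplings
outside $D$. An independent shift preserves a density bound, so this correlation is typically close
to $\pm1$. Every vertex is linked to a pole by a chain of such pairs, with at most one pair per scale,
and a triangle inequality adds the errors. A sum along a chain of scales is already the basis of
\cite[\S VII]{CE} and \cite[\S4]{Pei}. Varying one coupling with the others frozen is also a standard
device; compare \cite{NS}. Applying it to a whole sub-diamond replaces the conditional two-replica
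analysis and the separate spin and blue chains of \cite{Pei}.

\subsection{Blue clusters}

Machta, Newman and Stein \cite{MNS} proposed to detect spin-glass order through the difference in
density between the two largest blue clusters of the Chayes--Machta--Redner representation \cite{CMR}.
On diamond lattices Pei showed that exactly one blue cluster is macroscopic. Here this is a
consequence of the spin estimate, because a blue connection is at least as likely as the modulus of
the spin correlation (Lemma~\ref{lem:blue}). The final passage from connection probabilities to cluster
sizes follows \cite[Thm.~4.6]{Pei}.

\subsection{Organization}

The model and the two theorems are in Section~\ref{sec:model}, and two known identities are derived in
Section~\ref{sec:exact}. Section~\ref{sec:transfer} reduces both theorems to density bounds. These are
proved in Section~\ref{sec:four} for $n\ge4$ and in Section~\ref{sec:three} for $n=3$; the latter section
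is not needed for Pei's theorem. Section~\ref{sec:disc} lists what remains open.

\section{Model and results}\label{sec:model}

\subsection{The lattice}

The graph $\DL_0$ is an edge whose endpoints $A,B$ are called \emph{poles}. To obtain $\DL_N$, join $A$ to
$B$ by $n$ parallel \emph{branches}, each made of two copies of $\DL_{N-1}$ (the \emph{halves}) that meet
at a \emph{midpoint}. The copies of $\DL_k$ produced along the way are the \emph{scale-$k$ sub-diamonds}.
There are $(2n)^{N-k}$ of them; they partition the edges and meet only at their poles. The
\emph{interior} of a sub-diamond consists of its vertices other than its poles. We write $\V_N$ for the
vertex set of $\DL_N$ and put $v_N:=|\V_N|-2$.

\subsection{Spins, replicas and blue bonds}

The only hypothesis on the couplings is
\begin{itemize}
\item[(D)] the $J_e$ are i.i.d.\ with a density bounded by $\phi<\infty$.
\end{itemize}
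For $\beta>0$ the Gibbs measure gives $\sigma\in\{-1,1\}^{\V_N}$ a weight proportional to
$\exp(\beta\sum_{e=xy}J_e\sigma_x\sigma_y)$. With \emph{free poles} all configurations are allowed. With
\emph{fixed poles} the values of $\sigma_A$ and $\sigma_B$ are prescribed, independently of $J$. Gibbs
averages are written $\langle\cdot\rangle$, while $\Pp$ and $\E$ refer to all the randomness.

Let $\sigma,\tau$ be independent samples from the Gibbs measure with the same $J$, and put
$q_x:=\sigma_x\tau_x$ and $R_{12}:=|\V_N|^{-1}\sum_xq_x$. An edge $e=xy$ is \emph{satisfied} in $\sigma$ if
$J_e\sigma_x\sigma_y>0$. Each edge satisfied in both replicas is independently declared \emph{blue} with
probability $1-e^{-4\beta|J_e|}$. We write $x\leftrightarrow y$ for connection by blue edges and $C(x)$ for
the blue cluster of $x$; the overlap $q$ is constant on each cluster. Let $M_N$ be the largest size of a
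blue cluster other than $C(A)$, and let $|C_\pm|$ be the largest size of a blue cluster on which $q=\pm1$.
These sizes are $0$ when there is no such cluster. The \emph{imbalance} is
$\Imb_N:=(|C_+|-|C_-|)/|\V_N|$.

\subsection{Effective couplings}

For a sub-diamond $D$, let $Z_D(t,t')$ be the Boltzmann weight of its edges, summed over its interior
spins, when its poles carry the spins $t,t'$. Its \emph{effective coupling} is
$\xi_D:=\frac12\ln\big(Z_D(+,+)/Z_D(+,-)\big)$. The law of $\xi_D$ depends only on the scale $k$ of $D$, and
$\xi_k$ denotes a variable with this law.

\subsection{Theorem 1: order for \texorpdfstring{$n\ge4$}{n >= 4}}

Put
\[
c:=2\ln2,\qquad \gamma_n:=\frac2{\sqrt n}\Big(1-\frac1{(2n-1)^2}\Big)^{(n-1)/2}.
\]
Thus $\gamma_4=(48/49)^{3/2}<0.97$, and $\gamma_n<2/\sqrt n<0.9$ for $n\ge5$. To a summable sequence
$(r_k)_{k\ge0}$ of positive numbers we attach the errors
\begin{equation}\label{eq:errors}
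\delta:=c\sum_{k\ge0}r_k,\qquad \epsilon_{N,m}:=c\,r_N+c\,v_m\sum_{k=N-m}^{N-1}r_k .
\end{equation}

\begin{mainthm}\label{thm:1}
Let $n\ge4$, assume \textup{(D)}, and put $r:=\phi/\beta$ and $\gamma:=\gamma_ne^{10r}$. Suppose that
\begin{equation}\label{eq:cond}
\gamma+2cr<1 .
\end{equation}
Then $\xi_k$ has a density bounded by $r_k:=r\gamma^k$, we have $\delta<\frac12$, and the following hold for
all $N\ge1$. The poles are free except in \textup{(ii)}.
\begin{enumerate}
\item[\textup{(i)}] \emph{Pole order.} $\E\langle\sigma_A\sigma_B\rangle^2\ge1-2r_N$, which tends to $1$ as
$N\to\infty$.
\item[\textup{(ii)}] \emph{Edwards--Anderson order.} For any fixed pole spins and any $x\notin\{A,B\}$,
$\E\langle\sigma_x\rangle^2\ge1-2\delta$. For a symmetric coupling law, $\E\langle\sigma_x\rangle=0$.
\item[\textup{(iii)}] \emph{Overlap order.} $\E\langle R_{12}^2\rangle\ge(1-2\delta)^2>0$.
\item[\textup{(iv)}] \emph{A giant blue cluster.} For $0<\theta<1$,
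\[
\Pp\big(B\in C(A),\ |C(A)|>(1-\theta)|\V_N|\big)\ge1-\delta/\theta-c\,r_N ,
\]
and the right side is positive on the nonempty interval $\delta/(1-c\,r_N)<\theta<1$.
\item[\textup{(v)}] \emph{No second giant cluster.} For $1\le m\le N$,
\[
\Pp\big(M_N>(2n)^{-m}|\V_N|\big)\le\epsilon_{N,m},\qquad \E M_N/|\V_N|\le(2n)^{-m}+\epsilon_{N,m}.
\]
In particular $M_N/|\V_N|\to0$ in $L^1$ and in probability.
\item[\textup{(vi)}] \emph{Imbalance.} $\E\,\Imb_N^2\ge(1-2\delta)^2>0$.
\end{enumerate}
Condition \eqref{eq:cond} persists when $\beta$ increases. It holds for all $\beta\ge500\phi$, and then
$\gamma\le0.99$ and $\delta\le139\,\phi/\beta$.
\end{mainthm}

\subsection{Theorem 2: order for \texorpdfstring{$n=3$}{n = 3}}

\begin{mainthm}\label{thm:2}
Let $n=3$, assume \textup{(D)}, and let $\beta\ge4000\phi$. Then $\xi_k$ has a density bounded by
$r_k:=2(0.99)^k\phi/\beta$. Items \textup{(i)--(vi)} of Theorem~\ref{thm:1} hold with this sequence, for
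which $\delta\le278\,\phi/\beta<\frac12$.
\end{mainthm}

\subsection{Remarks on the statements}

\begin{remark}[Pei's constants]
The bounds of \cite[Thm.~A]{Pei} are written with four constants $\ell_{\rm s},\ell_{\rm b},S,P$. These are
computed from a \emph{certificate}, a numerical sequence $(\tilde r_k,w_k)$ obeying the recursive
inequalities of the induction used there. By their definitions,
\[
\ell_{\rm s},\ell_{\rm b}\ge c\sum_k\tilde r_k,\qquad S\ge2\sup_k\tilde r_k,\qquad P\ge c\sup_k\tilde r_k,
\]
and Pei's error term in (v) is at least \eqref{eq:errors} formed with $\tilde r_k$. So if
$\tilde r_k\ge r_k$, each item of Theorem~\ref{thm:1} implies the corresponding inequality of
\cite{Pei}. For large $\beta$ one may take $\tilde r_k=(0.99)^k\phi/\beta$ and $w_k=\tilde r_k^2$. This is a
certificate because the limiting contraction factor of that scheme is at most $302/315<0.99$, and its
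four constants are $O(1/\beta)$.
\end{remark}

\begin{remark}[Gaussian thresholds]
In \cite{Pei} the existence of a certificate also serves as a checkable sufficient condition on
$\beta$. That criterion is tied to the method, and \eqref{eq:cond} takes its place. For standard Gaussian
couplings $\phi<0.4$, so \eqref{eq:cond} holds for $\beta\ge200$, $50$, $16$, $8$ when $n\ge4$, $5$, $9$, $16$
respectively. This range contains every computer-verified threshold in \cite[Table~1]{Pei}, where for
example $n=4$ requires $\beta\ge520$.
\end{remark}

\section{The recursion and a two-replica inequality}\label{sec:exact}

\begin{lemma}[Recursion]\label{lem:rec}
$Z_D(t,t')$ is proportional to $e^{\xi_Dtt'}$, and \eqref{eq:rec} holds.
\end{lemma}

\begin{proof}
By spin-flip symmetry $Z_D(t,t')$ depends only on $tt'$, which is the first claim. If the halves of a
branch have effective couplings $a$ and $b$, the sum over the midpoint spin is proportional to
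$\cosh(at+bt')$. So the branch has effective coupling
\begin{equation}\label{eq:star}
\frac12\ln\frac{\cosh(b+a)}{\cosh(b-a)}=a\star b .
\end{equation}
The weights of parallel branches multiply, and the $2n$ halves have disjoint edge sets.
\end{proof}

The next inequality is \cite[Lemma~3.6(c)]{Pei}. Its proof is the cluster flip of \cite{CMR}.

\begin{lemma}[Blue connection]\label{lem:blue}
With free poles, $\Pp(x\leftrightarrow y\mid J)\ge|\langle\sigma_x\sigma_y\rangle|$ for all $x,y\in\V_N$.
\end{lemma}

\begin{proof}
Given $J$, the joint weight of $\sigma$, $\tau$ and the set of blue edges is a product over edges. The factor
of a blue edge $e=uv$ depends only on $\sigma_u\sigma_v$ and $\tau_u\tau_v$. The factor of any other edge is
$e^{2\beta|J_e|}e^{-4\beta|J_e|}$, $1$ or $e^{-2\beta|J_e|}$, according as it is satisfied in two, one or none of
the replicas. The first and third values agree, so this factor depends only on $q_uq_v$. Reversing both
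replicas on $C(y)$, with the blue edges unchanged, is therefore a weight-preserving involution. On
$\{x\not\leftrightarrow y\}$ it changes the sign of $\sigma_x\sigma_y$. Hence
$\langle\sigma_x\sigma_y\rangle=\E[\sigma_x\sigma_y\1\{x\leftrightarrow y\}\mid J]$.
\end{proof}

\section{From density bounds to the bulk}\label{sec:transfer}

In this section we assume (D) and that, for every $k$, the variable $\xi_k$ has a density bounded by $r_k$.

\subsection{The correlation distance}

For free or fixed poles, define the nonrandom quantity
\[
\dist(x,y):=1-\E|\langle\sigma_x\sigma_y\rangle|\qquad(x,y\in\V_N).
\]
It satisfies the triangle inequality. Indeed, given $J$, the number $1-|\langle\sigma_x\sigma_y\rangle|$ is
twice the minimum over $t=\pm1$ of the Gibbs probability of $\{\sigma_x\sigma_y\ne t\}$, and
$\{\sigma_x\sigma_z\ne tt'\}\subset\{\sigma_x\sigma_y\ne t\}\cup\{\sigma_y\sigma_z\ne t'\}$.

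\begin{lemma}[One sub-diamond]\label{lem:one}
If $u,v$ are the poles of a scale-$k$ sub-diamond $D$ of $\DL_N$, then $\dist(u,v)\le c\,r_k$.
\end{lemma}

\begin{proof}
Let $Z_\pm$ be the Boltzmann weight of the edges outside $D$, summed over the allowed spin configurations
off the interior of $D$ that have $\sigma_u\sigma_v=\pm1$. By Lemma~\ref{lem:rec}, the Gibbs probabilities
of $\sigma_u\sigma_v=\pm1$ are proportional to $Z_\pm e^{\pm\xi_D}$. If the boundary condition makes one of
$Z_\pm$ vanish, then $\dist(u,v)=0$. Otherwise $\langle\sigma_u\sigma_v\rangle=\tanh(\xi_D+\eta)$, where
$\eta=\frac12\ln(Z_+/Z_-)$ is independent of $\xi_D$. So $\xi_D+\eta$ has density at most $r_k$, and
\[
\dist(u,v)\le r_k\int_\R(1-|\tanh t|)\,dt=c\,r_k.\qedhere
\]
\end{proof}

For $0\le m\le N$ let $W_m$ be the set of poles of the scale-$(N-m)$ sub-diamonds. Then $W_0=\{A,B\}$,
$W_N=\V_N$ and $|W_m|=v_m+2$. A vertex of $W_m\setminus W_{m-1}$ is the midpoint of a branch whose ends
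lie in $W_{m-1}$ and whose halves have scale $N-m$. By Lemma~\ref{lem:one} it is within distance
$c\,r_{N-m}$ of $W_{m-1}$. Induction on $m$ gives
\begin{equation}\label{eq:chain}
\min\{\dist(x,A),\dist(x,B)\}\le c\sum_{k=N-m}^{N-1}r_k\qquad(x\in W_m).
\end{equation}
Since also $\dist(A,B)\le c\,r_N$, the case $m=N$ yields
\begin{equation}\label{eq:radius}
\dist(x,A)\le\delta\qquad(x\in\V_N).
\end{equation}

\subsection{The transfer theorem}

\begin{theorem}[Transfer]\label{thm:transfer}
If $\delta<\frac12$, then items \textup{(i)--(vi)} of Theorem~\ref{thm:1} hold with the sequence $(r_k)$.
\end{theorem}

\begin{proof}
Jensen's inequality and, for free poles, Lemma~\ref{lem:blue} give
\begin{equation}\label{eq:two}
\E\langle\sigma_x\sigma_y\rangle^2\ge(1-\dist(x,y))^2,\qquad \Pp(x\not\leftrightarrow y)\le\dist(x,y).
\end{equation}

(i) We have $\langle\sigma_A\sigma_B\rangle=\tanh\xi_N$ and $\E\sech^2\xi_N\le r_N\int_\R\sech^2=2r_N$.

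(ii) With fixed poles $\langle\sigma_x\rangle^2=\langle\sigma_x\sigma_A\rangle^2$, so \eqref{eq:radius} and
\eqref{eq:two} give the bound. Changing the signs of all couplings at $x$ changes the sign of
$\langle\sigma_x\rangle$, and it preserves a symmetric coupling law.

(iii) We have $\langle R_{12}^2\rangle=|\V_N|^{-2}\sum_{x,y}\langle\sigma_x\sigma_y\rangle^2$, and
$\dist(x,y)\le2\delta$ by \eqref{eq:radius}.

(iv) Put $Y:=1-|C(A)|/|\V_N|$. By \eqref{eq:radius} and \eqref{eq:two}, $\E Y\le\delta$. Hence
$\Pp(Y\ge\theta)\le\delta/\theta$, while $\Pp(A\not\leftrightarrow B)\le c\,r_N$. The interval is nonempty
because $c\,r_N\le\delta<\frac12$.

(v) By \eqref{eq:chain}, \eqref{eq:two} and a union bound, with probability at least $1-\epsilon_{N,m}$ we have
$A\leftrightarrow B$ and each of the other $v_m$ vertices of $W_m$ is blue-connected to a pole. On this
event every blue cluster other than $C(A)$ avoids $W_m$, so it lies in the interior of one scale-$(N-m)$
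sub-diamond. These $(2n)^m$ interiors are disjoint and of equal size, whence $M_N\le(2n)^{-m}|\V_N|$. The
bound on the mean follows from $M_N\le|\V_N|$. For the limit, let $N\to\infty$ and then $m\to\infty$.

(vi) The cluster $C(A)$ has overlap $q_A$ and density $1-Y$, and any cluster with the opposite overlap has
density at most $Y$. Thus $|\Imb_N|\ge1-2Y$, and $\E\,\Imb_N^2\ge(\E|\Imb_N|)^2\ge(1-2\delta)^2$.
\end{proof}

\section{Coupling growth for four or more branches}\label{sec:four}

We need one inequality for each of the two operations in \eqref{eq:rec}. The norms $\|\cdot\|_p$ refer to
Lebesgue measure on $\R$.

\subsection{Couplings in series}

\begin{lemma}[Series]\label{lem:series}
Let $a,b$ be independent with density $f\le h$, and put $G(x):=\Pp(|b|>|x|)$, so that $U:=G(a)$ is uniform
on $[0,1]$. Then $a\star b$ has a density $g$, and for $0<s\le\frac12$
\[
\int g^{1+s}\le2^{1+s}\,\E\big[f(a)^s\,U^s\,(U+5sh)\big].
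\]
\end{lemma}

\begin{proof}
For $|x|<|y|$, differentiating \eqref{eq:star} gives
\begin{equation}\label{eq:jac}
|\partial_x(x\star y)|=\tfrac12\tanh(|y|+x)+\tfrac12\tanh(|y|-x)\ge\tanh(|y|-|x|).
\end{equation}
So, for fixed $y\ne0$, the map $x\mapsto x\star y$ is a diffeomorphism from $\{|x|<|y|\}$ onto
$\{|z|<y\star y\}$. It carries $f(x)\,dx$ to $g_y(z)\,dz$, where
\[
g_y(x\star y)=\frac{f(x)}{|\partial_x(x\star y)|}\quad(|x|<|y|),\qquad g_y(z)=0\quad(|z|\ge y\star y).
\]
Since $\star$ is symmetric and $|a|\ne|b|$ almost surely, $a\star b$ has density $g(z)=2\,\E g_b(z)$. Put
$Q(z):=\Pp(b\star b>|z|)$. H\"older's inequality gives
\[
g(z)^{1+s}\le2^{1+s}\,Q(z)^s\,\E\big[g_b(z)^{1+s}\big].
\]
Integrate over $z$ and, for fixed $b$, substitute $z=x\star b$ with $|x|<|b|$. Then $|z|\ge x\star x$, so
$Q(z)\le Q(x\star x)=G(x)$. Together with \eqref{eq:jac} this yields
\[
\int g^{1+s}\le2^{1+s}\int f(x)^{1+s}\,G(x)^s\;\E\big[\1\{|b|>|x|\}\coth^s(|b|-|x|)\big]\,dx .
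\]
The density of $|b|$ is at most $2h$, so the inner expectation is at most $G(x)+2hI$, where
\[
I:=\int_0^\infty(\coth^su-1)\,du=\int_0^1\frac{t^{-s}-1}{1-t^2}\,dt
=\sum_{j=1,3,5,\dots}\frac s{j(j-s)}\le2s\cdot\frac{\pi^2}8<\frac{5s}2.\qedhere
\]
\end{proof}

\subsection{Couplings in parallel}

The following is the case of equal exponents of the sharp Young inequality \cite{Bec,BL}. The proof is
Barthe's transport argument \cite{Bar}, specialized to this case.

\begin{lemma}[Young]\label{lem:young}
Let $m\ge2$, $p:=m/(m-1)$ and $K_m:=m^{-1/2}p^{(m-1)/2}$. For nonnegative $g_1,\dots,g_m\in L^p(\R)$ and
every $z\in\R$,
\[
(g_1*\dots*g_m)(z)\le K_m\prod_{i=1}^m\|g_i\|_p .
\]
\end{lemma}

\begin{proof}
After translating $g_1$ we may take $z=0$. The left side is then $m^{-1/2}\int_H\prod_ig_i(x_i)$, where the
hyperplane $H:=\{x\in\R^m:\sum_ix_i=0\}$ carries its Euclidean volume. Each $g_i$ is a limit, in $L^p$ and
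almost everywhere, of positive continuous functions. By Fatou's lemma and homogeneity we may therefore
assume that $g_i$ is positive and continuous with $\|g_i\|_p=1$.

Define increasing $C^1$ maps $t_i:\R\to\R$ by
$\int_{-\infty}^ug_i^p=\int_{-\infty}^{t_i(u)}e^{-\pi w^2}dw$, so that $g_i^p=t_i'\,e^{-\pi t_i^2}$. For $x\in H$
let $\Theta(x)$ be the orthogonal projection of $(t_1(x_1),\dots,t_m(x_m))$ onto $H$. Then
$|\Theta(x)|^2\le\sum_it_i(x_i)^2$. The map $\Theta$ is injective, because for distinct $x,y\in H$
\[
(\Theta(x)-\Theta(y))\cdot(x-y)=\sum_i\big(t_i(x_i)-t_i(y_i)\big)(x_i-y_i)>0 .
\]
Its derivative is the compression to $H$ of $\Lambda:=\operatorname{diag}(t_i'(x_i))$. Complete an
orthonormal basis of $H$ by $\nu:=m^{-1/2}(1,\dots,1)$. In this basis $\det\Theta'$ is the last diagonal
cofactor of $\Lambda$. By Cramer's rule and the arithmetic--geometric mean inequality,
\[
\det\Theta'=(\nu\cdot\Lambda^{-1}\nu)\det\Lambda
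=\Big(\frac1m\sum_i\frac1{t_i'}\Big)\prod_it_i'\ge\prod_i(t_i')^{1-1/m}=\prod_i(t_i')^{1/p}.
\]
Consequently
\[
\int_H\prod_ig_i(x_i)\,dx\le\int_He^{-\pi|\Theta(x)|^2/p}\det\Theta'(x)\,dx
\le\int_He^{-\pi|y|^2/p}\,dy=p^{(m-1)/2}.\qedhere
\]
\end{proof}

\subsection{The contraction and the proof of Theorem~\ref*{thm:1}}

\begin{proposition}[One step]\label{prop:step}
Let $n\ge3$. If $\xi_k$ has a density bounded by $h$, then $\xi_{k+1}$ has a density bounded by
$\gamma_ne^{10h}h$.
\end{proposition}

\begin{proof}
Let $g$ be the density of one branch in \eqref{eq:rec}, so that $\xi_{k+1}$ has density $g^{*n}$. Put
$s:=1/(n-1)$. Lemma~\ref{lem:series}, with $f(a)\le h$, gives
\[
\int g^{1+s}\le2^{1+s}h^s\Big(\frac1{2+s}+\frac{5sh}{1+s}\Big)\le\frac{(2h)^s}{1+s/2}\,(1+10sh).
\]
By Lemma~\ref{lem:young} with $m=n$ and $p=1+s$,
\[
\|g^{*n}\|_\infty\le K_n\Big(\int g^{1+s}\Big)^{1/s}
\le\frac{2h}{\sqrt n}\Big(\frac{\sqrt{1+s}}{1+s/2}\Big)^{n-1}e^{10h}=\gamma_ne^{10h}h,
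\]
since $(1+s)/(1+s/2)^2=1-(2n-1)^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
The density of $\xi_0=\beta J_e$ is at most $r$. Since $\gamma=\gamma_ne^{10r}<1$, Proposition~\ref{prop:step}
shows by induction that the density of $\xi_k$ is at most $r\gamma^k$. By \eqref{eq:cond},
$\delta=cr/(1-\gamma)<\frac12$, and Theorem~\ref{thm:transfer} gives (i)--(vi).

The left side of \eqref{eq:cond} is increasing in $r$. If $r\le1/500$, then $\gamma\le0.97\,e^{0.02}<0.99$
and $2cr<0.01$. So \eqref{eq:cond} holds, and $\delta\le100\,cr\le139\,r$.
\end{proof}

\section{Coupling growth for three branches}\label{sec:three}

For $n=3$ the constant $\gamma_3$ exceeds $1$. We keep the two lemmas and change the quantity that is
contracted. Let $f_k$ be the density of $\xi_k$, which is bounded by Proposition~\ref{prop:step}, and put
\[
h_k:=\|f_k\|_\infty,\qquad \rho_k:=\big(\E f_k(\xi_k)^3\big)^{1/3}=\|f_k\|_4^{4/3}\le h_k .
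\]

\begin{proposition}[One step in $L^4$]\label{prop:three}
Let $n=3$ and $\lambda:=\frac{16}9\big(\frac45\big)^{8/3}=\big(\frac{16384}{16875}\big)^{2/3}<0.981$. Then
\[
\rho_{k+1}\le\lambda\,(1+5h_k)^3\rho_k,\qquad h_{k+1}\le\sqrt3\,(1+5h_k)^2\rho_k .
\]
\end{proposition}

\begin{proof}
Let $g$ be the density of one branch. Apply Lemma~\ref{lem:series} with $s=\frac13$, then H\"older's
inequality with exponents $9$ and $\frac98$, and then Minkowski's inequality. Since $U\le1$,
$\E U^{3/2}=\frac25$ and $(\frac25)^{8/9}>\frac13$,
\[
\int g^{4/3}\le2^{4/3}\,\E\big[f_k(a)^{1/3}\big(U^{4/3}+\tfrac53h_k\big)\big]
\le2^{4/3}\rho_k^{1/3}\big(\tfrac25\big)^{8/9}(1+5h_k).
\]
For nonnegative $\psi\in L^{4/3}$, Lemma~\ref{lem:young} with $m=4$ gives
\[
\int f_{k+1}(x)\psi(-x)\,dx=(g*g*g*\psi)(0)\le K_4\|g\|_{4/3}^3\|\psi\|_{4/3}.
\]
By duality $\|f_{k+1}\|_4\le K_4\|g\|_{4/3}^3$, that is, $\rho_{k+1}\le K_4^{4/3}\big(\int g^{4/3}\big)^3$.
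As $K_4^{4/3}=2^{8/3}/9$, this is the first bound.

Next take $s=\frac12$ and use the Cauchy--Schwarz inequality. Since $\E f_k(a)\le\rho_k$ and
$\E U^3=\frac14$,
\[
\int g^{3/2}\le2^{3/2}\,\E\big[f_k(a)^{1/2}\big(U^{3/2}+\tfrac52h_k\big)\big]\le(2\rho_k)^{1/2}(1+5h_k).
\]
Lemma~\ref{lem:young} with $m=3$ gives $h_{k+1}\le K_3\big(\int g^{3/2}\big)^2$, and $K_3=\sqrt3/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Let $r:=\phi/\beta\le1/4000$. We claim that $\rho_k\le(0.99)^kr$ and $h_k\le2(0.99)^kr$. This holds for
$k=0$. If it holds for $k$, then $1+5h_k\le1.0025$, and Proposition~\ref{prop:three} gives it for $k+1$
because
\[
0.981\cdot1.0025^3<0.99,\qquad \sqrt3\cdot1.0025^2<2\cdot0.99 .
\]
Finally $\delta=200\,cr\le278\,r<\frac12$, so Theorem~\ref{thm:transfer} applies.
\end{proof}

\section{Discussion and open problems}\label{sec:disc}

\emph{Higher temperatures.} Our estimates allow the worst density compatible with a bound on its norm,
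and the resulting temperatures are low. For standard Gaussian couplings and $n=4$ we obtain $T\le1/200$,
whereas the computer-assisted argument of \cite[Thm.~B]{Pei} reaches $T\le6/7$. We do not know a proof by
hand in that range.

\emph{Couplings with atoms.} Lemmas~\ref{lem:one} and~\ref{lem:series} need a density, so the argument
says nothing about $\pm J$ couplings. For that case one would want a version of Lemma~\ref{lem:series} for
concentration functions.

\emph{Euclidean lattices.} The triangle inequality for $\dist$ and Lemma~\ref{lem:blue} hold on every
finite graph. Lemma~\ref{lem:one} and the recursion rely on large subgraphs that are attached to the rest
of the graph at only two vertices, and $\Z^d$ has none for $d\ge2$.

\end{document}
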